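\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\F{\mathbb F_2}
\newcommand\LL{\mathbb L}
\newcommand\N{\mathcal N}
\newcommand\St{\mathcal S}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Aut}{Aut}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Free involutions on $S^1\times S^n$]
{A short classification of free involutions on $S^1\times S^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jahren--Kwasik classification of free topological involutions on
$S^1\times S^n$ is given a short proof. The homotopy types of the quotients
come from one Borsuk--Ulam argument. The action of the self-equivalences on
the structure set is read off from one framed torus and the fact that a
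finite group cannot translate the integers.
\end{abstract}

\maketitle

\section{Introduction and linear models}

This note gives a simpler proof of the following theorem of Jahren and
Kwasik \cite{JK}. Manifolds and involutions are topological,
$S^1\tilde\times S^n$ is the mapping torus of a reflection of $S^n$, and
$\mathbb N=\{0,1,2,\dots\}$.

\begin{thm}\label{main}
Let $n\geqslant3$ and $\ell=[\frac n2]+[\frac{n-1}4]-1$.
\begin{enumerate}
\item Passing to the quotient is a bijection from the conjugacy classes of
free involutions on $S^1\times S^n$ to the homeomorphism classes of closed
manifolds homotopy equivalent to one of
\[S^1\times S^n,\quad S^1\tilde\times S^n,\quad S^1\times RP^n,\quad
RP^{n+1}\#RP^{n+1}.\]
\item The first two homotopy types contain one manifold each. The manifolds
in the third are indexed by the set $(\Z/2)^\ell$ if $n\not\equiv3\bmod4$,
and by $\mathbb N\times(\Z/2)^\ell$ if $n\equiv3\bmod4$.
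\end{enumerate}
\end{thm}

The manifolds of the fourth type had been listed earlier \cite{BDK,JK2}.
That list is quoted in \cite{JK}, and we quote it as well. Khan \cite{K}
later treated actions of square-free odd order, using Postnikov invariants
and, like \cite{JK}, Ranicki's composition formula for structures \cite{R2}.
For Postnikov invariants in the case $n=3$, see also \cite[Ch.~11]{H}.

We keep the three steps of \cite{JK}: homotopy types, surgery, conjugacy.
The savings are these.

$\bullet$ All four homotopy types, for both parities of $n$, follow from one
lemma on odd maps $S^n\to\R\times S^n$. This replaces the Gysin sequence,
the cohomology ring of the quotient, the Steenrod operations and the appendix
on local coefficients in \cite{JK}.

$\bullet$ The group $\pi_0\Aut(S^1\times RP^n)$ of self-equivalences is not
computed. It suffices to know that the linear maps form a finite subgroup of
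index two, and this needs neither spectral sequence differentials nor
extension problems.

$\bullet$ Finiteness of that subgroup determines its action on the structure
set, and also supplies the homeomorphism required in the conjugacy step. We
need no splitting of the structure set, no Browder--Livesay invariant, no
three-dimensional structure set, and neither the formula of \cite{R2} nor the
comparison of $L$-theory fundamental classes that goes with it.

The self-maps $h$, $r$, $g_0$ of section 3 and the covering space reduction
of section 4 are taken from \cite{JK}. Adjusting a degree on the top cell is
a classical device, also used there. The filtration in Lemma \ref{aut}
underlies the Federer--Schultz spectral sequence which they apply.
Finding the normal invariant of a pinch map by framed bordism is an old
technique; compare \cite[\S7]{CH} and, in dimension four, \cite{KwS}. No
result of \cite{JK} is assumed. The general facts we use from surgery theory
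are listed at the start of section 3.

Section 2 determines the homotopy types, section 3 proves part (2) of the
theorem, and section 4 finishes part (1). First we fix notation and describe
the models.

\medskip
Let $n\geqslant2$, $S^1=\R/\Z$ and $X=\R\times S^n$. The quotient of a free
involution on $S^1\times S^n$ is $Q=X/\Gamma$, where the deck group
$\Gamma=\pi_1(Q)$ contains $t(s,x)=(s+1,x)$ as the generator of a subgroup of
index two. The \emph{degree} of a map between any of the spaces $S^n$ and $X$
is its effect on $H_n=\Z$. Thus $\deg t=1$.

\begin{lm}\label{groups}
There is an element $a\in\Gamma-\langle t\rangle$ satisfying one of
\[{\rm(i)}\ a^2=t;\qquad{\rm(ii)}\ a^2=1,\ ata=t;\qquad
{\rm(iii)}\ a^2=1,\ ata=t^{-1}.\]
Accordingly $\Gamma$ is $\Z$, $\Z\times\Z/2$ or the infinite dihedral group
$D_\infty$.
\end{lm}

\begin{proof}
Any $a\notin\langle t\rangle$ has $ata^{-1}=t^{\pm1}$ and $a^2=t^k$ for some
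$k$. If $a$ inverts $t$, then $k=0$ because $a$ commutes with $a^2$.
Otherwise multiply $a$ by a power of $t$ to make $k$ equal to $0$ or $1$.
\end{proof}

\begin{ex}\label{models}
The same group also acts linearly. Let $X_0$ be $\R\times S^n$ with $t$
acting as before and with $a(s,x)$ equal to
\[{\rm(i)}\ (s+\tfrac12,Rx);\qquad{\rm(ii)}\ (s,-x);\qquad
{\rm(iii)}\ (-s,-x).\]
Here $R$ is the identity or a reflection, chosen to have the degree that $a$
has on $X$. The quotient $X_0/\Gamma$ is $S^1\times S^n$ or
$S^1\tilde\times S^n$ in case (i), $S^1\times RP^n$ in case (ii), and
$RP^{n+1}\#RP^{n+1}$ in case (iii).
\end{ex}

\section{Homotopy types of the quotients}

\begin{thm}\label{homotopy}
For $n\geqslant2$, the quotient of any free involution on $S^1\times S^n$ is
homotopy equivalent to one of the four manifolds in Example \ref{models}.
\end{thm}

Given a free involution $a$ of $X$, call $f:S^k\to X$ \emph{odd} for $a$ if
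$f(-x)=af(x)$. Such a map amounts to an odd map on the equator $S^{k-1}$
together with an arbitrary extension over the upper hemisphere $D^k$.

\begin{lm}\label{odd}
For every free involution $a$ of $X$ there is an odd map $S^n\to X$ of degree
one. Any two such maps are homotopic through odd maps.
\end{lm}

\begin{proof}
Since $X$ is $(n-1)$-connected, an odd map $f:S^n\to X$ can be built one
hemisphere at a time. The usual proof of the Borsuk--Ulam theorem shows that
\emph{no odd map $S^n\to X$ has degree zero}. Indeed, such a map would extend
to an odd map $S^{n+1}\to X$. The induced map $RP^{n+1}\to X/a$ would pull
the class $u\in H^1(X/a;\F)$ of the double cover back to the generator,
giving $u^{n+1}\ne0$. But $X/a$ is a connected noncompact $(n+1)$-manifold,
so $H^{n+1}(X/a;\F)=0$.

Taking degrees in $af(x)=f(-x)$ now gives $\deg a=(-1)^{n+1}$. Hence changing
$f$ on $D^n$, relative to the equator, by $d\in\pi_n(X)=\Z$ changes its
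degree by $d+(-1)^{n+1}(\deg a)d=2d$. As zero cannot be reached, $\deg f$ is
odd, and we can make it one.

Given two odd maps of degree one, connectivity and homotopy extension let us
deform one of them through odd maps until they agree on $S^{n-1}$. Their
difference $d$ on $D^n$ then satisfies $2d=0$, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homotopy}]
It suffices to find a $\Gamma$-map $F:X_0\to X$ of degree one. The induced
map $X_0/\Gamma\to Q$ is then an isomorphism on $\pi_1$ and on the homology
of universal covers, hence a homotopy equivalence. We define $F$ on a slab,
using that any two maps $S^n\to X$ of degree one are homotopic.

\emph{Case} (i). Take $f:S^n\to X$ of degree one. On $[0,\frac12]\times S^n$
let $F$ be a homotopy from $f$ to $afR$.

\emph{Case} (ii). Take $f$ odd for $a$ and of degree one. The same is then
true of $tf$. On $[0,1]\times S^n$ let $F$ be a homotopy from $f$ to $tf$
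through odd maps.

\emph{Case} (iii). Both $a$ and $ta$ are free involutions of $X$. On $X_0$
they act antipodally on $0\times S^n$ and $\frac12\times S^n$ respectively.
On $[0,\frac12]\times S^n$ let $F$ be any homotopy from a degree one map odd
for $a$ to a degree one map odd for $ta$.

In each case the translates of the slab form a locally finite cover of $X_0$,
and $F$ respects all identifications that $\Gamma$ makes on the slab. So $F$
extends to a $\Gamma$-map.
\end{proof}

\section{Surgery on the quotients}

From now on $n\geqslant3$. Let $M$ be a closed $(n+1)$-manifold with
fundamental group $\Gamma=\Z$ or $\Z\times\Z/2$ and orientation character
$w$. Both groups have trivial Whitehead group and are good in the sense of
\cite{FQ}. The structure set $\St(M)$ consists of homotopy equivalences
$f:Q\to M$ from closed manifolds, up to homotopy and homeomorphism of $Q$.
The group $G=\pi_0\Aut(M)$ acts by composition, and $\St(M)/G$ is the set of
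homeomorphism classes of manifolds homotopy equivalent to $M$. Put
$\N_j=[\Sigma^jM_+,G/Top]$ for $j=0,1$. We use four standard facts.

\smallskip
(S1) There is an exact sequence of abelian groups
\[\N_1\xrightarrow{\theta_1}L_{n+2}(\Gamma,w)\to\St(M)
\xrightarrow{\eta}\N_0\xrightarrow{\theta_0}L_{n+1}(\Gamma,w).\]
A normal cobordism of structures with obstruction $\lambda$ leads from
$\sigma$ to $\lambda+\sigma$. Poincar\'e duality identifies $\theta_j$ with
the assembly map $H_{n+1+j}(M;\LL^w)\to L_{n+1+j}(\Gamma,w)$, where the
spectrum $\LL$ has zeroth space $G/Top$ and $\pi_i\LL=0$ for $i\leqslant1$.
Assembly is natural for spaces with orientation character, and for a circle
it is an isomorphism in degrees $\geqslant2$. See \cite[Essay V]{KS},
\cite[\S18, Appendices A, B]{R1}, \cite[\S11.3]{FQ} and \cite[\S12B]{W}.

\smallskip
(S2) For finite complexes $Y$ there is a natural isomorphism
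\[[Y,G/Top]_{(2)}\cong\bigoplus_{i\geqslant1}
H^{4i-2}(Y;\F)\oplus H^{4i}(Y;\Z_{(2)}).\]
Write $k_{4i-2}$ for its mod $2$ coordinates. A normal invariant, relative to
the boundary, of an even-dimensional manifold $Z$ has Kervaire invariant
$\langle v(Z)^2\sum k_{4i-2},[Z]\rangle$, where $v(Z)=1+w_1(Z)+\cdots$ is the
total Wu class. See \cite{RS} and \cite[Chs.~4, 7]{MM}.

\smallskip
(S3) For $i\equiv0,1,2,3\bmod4$,
\[L_i(\Z/2,+)=\Z^2,\ 0,\ \Z/2,\ \Z/2,\qquad
L_i(\Z/2,-)=\Z/2,\ 0,\ \Z/2,\ 0.\]
The obstruction of a normal invariant in one of these groups of order two is
a Kervaire invariant. It is taken on the whole manifold if $i$ is even, and
on a hypersurface dual to the double cover if $i$ is odd. If $w$ is trivial
on $\Z$, then $L_i(\Z\times\Z/2,w)=L_i(\Z/2,w)\oplus L_{i-1}(\Z/2,w)$. Over
$S^1\times Y$, the second coordinate is the obstruction of the restriction to
$Y$. See \cite[\S\S13A, 13B]{W} and \cite{S}; in low dimensions one first
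multiplies by $CP^2$.

\smallskip
(S4) For $g\in G$ and $\sigma\in\St(M)$ we have
$\eta(g\sigma)=\eta(g)\oplus(g^{-1})^*\eta(\sigma)$, where $\oplus$ is the
Whitney sum, a second group law on $\N_0$ with the same zero. See
\cite[Prop.~2.2]{B} and \cite[Lemma 2.5]{MTW}.

\subsection{The sphere bundles}\label{bundles}
Let $M$ be $S^1\times S^n$ or $S^1\tilde\times S^n$. The projection
$M\to S^1$ is $n$-connected and $\LL$ is $1$-connected, so
$H_i(S^1,M;\LL^w)=0$ for $i\leqslant n+2$. By (S1), $\theta_0$ is injective
and $\theta_1$ is onto. Hence $\St(M)=0$, and every closed manifold homotopy
equivalent to $M$ is homeomorphic to it.

\subsection{The connected sum}
For completeness we recall \cite[Theorem 2]{BDK}, which is not used below.
Take all manifolds to be oriented when $n$ is even. The manifolds homotopy
equivalent to $RP^{n+1}\#RP^{n+1}$ are then classified by two independent
data. One is an unordered pair of manifolds homotopy equivalent to
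$RP^{n+1}$. The other is an element of
$\mathrm{UNil}_{n+2}(\Z;\Z^\epsilon,\Z^\epsilon)$, $\epsilon=(-1)^n$, up to
the involution induced by switching the summands. The effect of forgetting
orientations is given in \cite[\S2]{BDK}.

\subsection{The product $M=S^1\times RP^n$}
Here $\Gamma=\langle t\rangle\times\langle a\rangle$, with $w(t)=1$ and
$w(a)=(-1)^{n+1}$. An automorphism of $\Gamma$ fixes $a$ and sends $t$ to
$t^{\pm1}$ or $t^{\pm1}a$. Let $y,u\in H^1(M;\F)$ be the generators coming
from $S^1$ and $RP^n$. By a \emph{fibre} of $\eta$ we always mean a nonempty
one. It is a coset of $K=\coker\theta_1$.

\begin{lm}\label{fibres}
The image of $\eta$ has $2^{\ell+1}$ elements, and each of them is fixed by
$g^*$ for all $g\in G$. The group $K$ is $\Z$ if $n\equiv3\bmod4$, and zero
otherwise.
\end{lm}

\begin{proof}
Let $T$ be the torsion subgroup of $\N_0$. It is a $2$-group, since after
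inverting $2$ the space $M$ is stably a wedge of spheres and $\pi_*(G/Top)$
is torsion free. By (S2) and reduction mod $2$, the group $T$ is naturally
identified with the subspace of $H^*(M;\F)$ with basis
\[u^{2i}\quad(2\leqslant2i\leqslant n),\qquad
yu^{4i-3}\quad(1\leqslant4i-3\leqslant n).\]
This has dimension $[\frac n2]+[\frac{n+3}4]=\ell+2$. A self-equivalence
fixes $y$ and sends $u$ to $u$ or $u+y$. As $y^2=0$, it fixes $u^2$ and $yu$,
and so all of $T$. It remains to find $K$ and to show that $\ker\theta_0$ is
a subgroup of index two in $T$.

By (S3) the obstruction groups are as follows. Their $\Z/2$ coordinates are
the Kervaire invariants on the listed submanifolds $Z$.
\[\begin{array}{c|cc|cc}
n\bmod4&L_{n+1}&Z\subset M&L_{n+2}&Z\subset M\times I\\\hline
0,\,2&\Z/2&RP^n&\Z/2&M\times I\\
1&\Z/2&M&(\Z/2)^2&S^1\times RP^{n-1}\times I,\ \ RP^n\times I\\
3&\Z^2\oplus\Z/2&RP^{n-1}&\Z^2&
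\end{array}\]
All values of these coordinates are taken on torsion elements of $\N_j$. To
see this, put $d=\dim Z$ and use (S2) with a single nonzero coordinate. If
$d\equiv2\bmod4$, use $k_d$; note that the two submanifolds sharing an entry
have independent mod $2$ homology classes relative to the boundary. If
$d\equiv0\bmod4$, then $n$ is even and $w_1(Z)^2=u^2\ne0$. In that case take
$k_{d-2}$ with $\langle u^2k_{d-2},[Z]\rangle=1$. This proves the lemma for
$n\not\equiv3\bmod4$, where $\N_0=T$.

For $n\equiv3\bmod4$, both $\N_0$ and $\N_1$ have rank one by (S2). By
naturality of assembly for $S^1\subset M$, the image of $\theta_j$ contains
$L_{n+1+j}(\Z)\cong\Z$. This is a direct summand, since $\Z$ is a retract of
$\Gamma$. So $\ker\theta_0$ lies in $T$, where it has index two. The image of
$\theta_1$ has rank one in $\Z^2$, so it equals that summand, and $K\cong\Z$.
\end{proof}

Let $H\subset G$ be the subgroup represented by the \emph{linear}
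homeomorphisms
\[(s,p)\mapsto(\pm s,A(s)p),\qquad A:S^1\to PO(n+1)\text{ continuous}.\]
It is \emph{finite}, because $\pi_0$ and $\pi_1$ of $PO(n+1)$ are finite. It
contains the map $r$ given by a fixed reflection of $S^n$. For $n$ odd it
also contains $g_0(s,[x])=(s,[e^{\pi is}x])$, where
$S^n\subset\mathbb C^{(n+1)/2}$. On $\Gamma$, the map $r$ induces the
identity and $g_0$ exchanges $t$ and $ta$.

Put $\iota(x)=(0,[x])$ for $x\in S^n$, and let $\zeta$ generate
$\pi_{n+1}(S^n)=\Z/2$. Pinching off a ball in the top cell gives the
self-equivalence
\[h:M\to M\vee S^{n+1}\xrightarrow{1\vee\iota\zeta}M.\]

\begin{lm}\label{aut}
$G=H\cup Hh$.
\end{lm}

\begin{proof}
Let $g\in G$. Every automorphism of $\Gamma$ preserving $w$ is induced by an
element of $H$. After composing $g$ with such an element, and with $r$ if
necessary, we may assume that $g$ lifts to a $\Gamma$-map $X_0\to X_0$ of
degree one. Deform its $\R$-coordinate linearly to $s$. The lift becomes
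$(s,x)\mapsto(s,\gamma_s(x))$ for a loop $\gamma$ of odd self-maps of $S^n$
of degree one. By Lemma \ref{odd} we may take $\gamma$ to be based at the
identity.

Let $E_k$ be the monoid of odd self-maps of $S^n$ that fix $S^k$ pointwise,
with $S^{-1}=\emptyset$. We have shown that $g$ is in the image of the
homomorphism $\pi_1E_{-1}\to G$, whose domain is abelian. Restriction to
$D^k$ is a fibration of $E_{k-1}$, with fibre $E_k$, over the space of maps
$D^k\to S^n$ fixing $S^{k-1}$. That space is homotopy equivalent to
$\Omega^kS^n$, so there are exact sequences
\[\pi_1E_k\to\pi_1E_{k-1}\to\pi_{k+1}(S^n),\qquad0\leqslant k\leqslant n.\]
For $k\leqslant n-2$ the last group is zero. For $k=n-1$ it is generated by
the image of the loop of rotations about $S^{n-2}$, because this loop sweeps
$D^{n-1}$ once over $S^n$. This loop gives an element of $H$. Finally
$\pi_1E_{n-1}=\pi_{n+1}(S^n)=\Z/2$. Its generator gives a map that differs
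from the identity only on the top cell of $M$, and there by $\iota\zeta$.
That map is $h$.
\end{proof}

\begin{lm}\label{pinch}
$\eta(h)\ne0$.
\end{lm}

\begin{proof}
Stably trivialize $\iota^*TM=\R\oplus TS^n$ by means of
$S^n=\partial D^{n+1}$. A closed stably framed $(n+1)$-manifold $V$ with a
map $\phi:V\to S^n$ then determines a degree one normal map
\[1\sqcup\iota\phi:M\sqcup V\to M\]
with target bundle $TM$. Its class in $\N_0$ depends only on the element
\[\bigl([V],[\phi^{-1}(\mathrm{point})]\bigr)\in
\Omega^{fr}_{n+1}\oplus\Omega^{fr}_1\cong\Omega^{fr}_{n+1}(S^n).\]
For $(V,\phi)=(S^{n+1},\zeta)$ with the standard framing, connected sum of
the two components turns the normal map into $h$. So the class is $\eta(h)$.
We get the same bordism element from the projection $S^1\times S^n\to S^n$,
with the rotation invariant framing on $S^1$ and the standard one on $S^n$.
Indeed, in both cases $V$ bounds and the preimage of a point generates
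$\Omega^{fr}_1=\Z/2$. Thus $\eta(h)$ is represented by
\[M\sqcup(S^1\times S^n)\to M,\qquad(s,x)\mapsto(0,[x]).\]
On the second component the bundle map preserves $\partial/\partial s$, and
on $TS^n$ it is the differential of $S^n\to RP^n$.

This map is transverse to the torus $Y=S^1\times RP^1$. The preimage is
$Y\sqcup Y'$, where $Y'$ is $S^1$ times a great circle. The map $Y'\to Y$ is
zero on $H_1(-;\F)$, so the mod $2$ surgery kernel is $H_1(Y';\F)$. The
Kervaire invariant of $\eta(h)|Y$ is therefore the Arf invariant of $Y'$ with
a framing pulled back from $Y$. Under our bundle map the invariant framing of
$Y$ pulls back to the invariant framing of $Y'$, which has Arf invariant one.
\end{proof}

\begin{prop}\label{action}
The subgroup $H$ has index two in $G$ and is the stabilizer of every fibre of
$\eta$. If $n\equiv3\bmod4$, identify a fibre with $\Z$ by choosing an origin
and a generator of $K$. Then $r$ acts on it as a reflection $k\mapsto b-k$,
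and every element of $H$ acts on it either as $r$ does or trivially.
\end{prop}

\begin{proof}
By (S4) and Lemma \ref{fibres}, $\eta(g\sigma)=\eta(g)\oplus\eta(\sigma)$.
So $g$ preserves a given fibre exactly when $\eta(g)=0$. This holds for
$g\in H$ and fails for $h$, and the first assertion follows from Lemma
\ref{aut}.

Let $n\equiv3\bmod4$ and $g\in H$. Put $\varepsilon(g)=\pm1$ according as $g$
preserves or reverses the orientation of $M$. Composing a normal cobordism
with $g\times1_I$ shows that
\[g(\lambda+\sigma)=\varepsilon(g)\,g_*\lambda+g\sigma,
\qquad\lambda\in L_{n+2}(\Gamma),\]
where $g_*$ comes from the induced automorphism of $\Gamma$. Hence
$\varepsilon(g)g_*$ descends to an automorphism of $K\cong\Z$, and $g$ acts
on the fibre by a map $k\mapsto\pm k+b$. For $r$ the sign is minus, since $r$
reverses orientation and is the identity on $\Gamma$. Because $H$ is finite,
none of its elements acts as a nontrivial translation. So one of $g$ and
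$rg$ acts trivially.
\end{proof}

We can now count. The $2^{\ell+1}$ fibres fall into $2^\ell$ pairs under $G$.
The $G$-orbits in the union of a pair correspond to the $H$-orbits in either
member. If $n\not\equiv3\bmod4$, that member is a point. If
$n\equiv3\bmod4$, its $H$-orbits are the sets $\{k,b-k\}$, which are indexed
by the integer part of $|k-b/2|$ in $\mathbb N$. Together with
\ref{bundles}, this proves Theorem \ref{main}(2).

\section{From quotients to conjugacy classes}

\begin{thm}\label{conj}
For $n\geqslant3$, the homeomorphism type of the quotient is a complete
conjugacy invariant of a free involution on $S^1\times S^n$.
\end{thm}

\begin{proof}
A conjugacy descends to a homeomorphism of quotients. Conversely, a
homeomorphism $Q'\to Q$ of quotients lifts to a conjugacy as soon as it
matches the two subgroups $\langle t\rangle$ that define the double covers.

This condition is automatic for $\Z$ and $D_\infty$, each of which has just
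one infinite cyclic subgroup of index two. It is also automatic for
$\Z\times\Z/2$ with $n$ even, where $\langle t\rangle=\ker w$.

There remains $\Z\times\Z/2$ with $n$ odd. The infinite cyclic subgroups of
index two are $\langle t\rangle$ and $\langle ta\rangle$, and it suffices to
exchange them by a homeomorphism of $Q$. Theorem \ref{homotopy} gives a
homotopy equivalence $f:Q\to S^1\times RP^n$. One of the maps $g=g_0$,
$g=rg_0$ fixes $[f]$. This follows from Proposition \ref{action}, the fibres
being points when $n\equiv1\bmod4$. So $gf\simeq f\psi$ for some
homeomorphism $\psi$ of $Q$. Both choices of $g$ exchange the two subgroups,
and hence so does $\psi$.
\end{proof}

By Theorems \ref{homotopy} and \ref{conj}, the map in Theorem \ref{main}(1)
is well defined and injective. Surjectivity is seen as in \cite[\S2]{K}. A
closed manifold homotopy equivalent to one of the four models has a double
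cover homotopy equivalent to $S^1\times S^n$. By \ref{bundles} this cover is
homeomorphic to $S^1\times S^n$, and its deck transformation is the required
involution. Theorem \ref{main} is proved.

\end{document}
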